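\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pblm}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Mean Field Games with a Dominating Player:\\
Exact Solvability Criteria on Arbitrary Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

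\begin{document}
\maketitle

\begin{abstract}
\noindent Bensoussan, Chau and Yam described mean field games with a dominating player by six forward-backward equations, and solved the linear-quadratic system under a smallness condition. We replace that condition by an exact one. For linear-quadratic agents, a dominating player with a convex cost, and additive noise, the six equations are well posed if and only if two explicit Gramians are invertible. The same condition is sufficient when the dominating player has a state- and control-dependent volatility. It can hold even when the game among the agents is ill posed. In the linear-quadratic case with constant coefficients, we also characterize unique solvability for prescribed data and identify the critical time horizon. This horizon is infinite for all coefficients outside a proper algebraic set. The Appendix shows that the value of the game with $N$ agents converges at the optimal rate $1/N$.
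\end{abstract}

\section{Introduction}
A stochastic differential game with many players is rarely tractable as it stands. Mean field games, due to Huang, Malham\'e and Caines \cite{HMC} and to Lasry and Lions \cite{LL}, replace the crowd by a statistic to which a representative agent responds. An equilibrium is then a fixed point, described by a forward-backward system. Such systems are usually solved on short horizons or under monotonicity. Some restriction is needed: already in the linear-quadratic setting, the associated Riccati equation can blow up.

\smallskip
Many populations also contain one participant who is not negligible. In the major-minor games of Huang \cite{H} and of Nourian and Caines \cite{NC}, this player treats the mean field term as exogenous. Bensoussan, Chau and Yam \cite{BCY} instead let a \emph{dominating player} move first and anticipate the equilibrium of the agents. They derived an optimality system of three state equations and three adjoint equations. Their final result \cite[Theorem 4.2]{BCY} gives unique solvability in the linear-quadratic case under a condition that requires monotone interaction and, in general, a short horizon. (We use the numbering of the arXiv version.)

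\smallskip
Later work has enlarged the model considerably. Sufficient conditions for solvability appear in \cite{BCLY,MB}; they follow the lines of \cite{BSYY} for games without a leader, and of \cite{FJL,Y2} for games with one follower. Global results are available when the lower level is monotone or is a convex control problem \cite{TY,YXW}. In recent large-population models, solvability of the leader's system or of its Riccati equations is still a hypothesis; see \cite[(A3)]{WXZL} and \cite[Theorem 4.4]{CS}. A maximum principle for nonlinear models is given in \cite{HH}. To our knowledge, the existing solvability results for the leader all start from a well-posed game among the followers, and none identifies the exact range of solvability.

\smallskip
In this article we identify that range. The agents' game fails to be well posed when its homogeneous equations have a nonzero solution on some interval $[t,T]$; we call this a \emph{resonance}. We show that a resonance obstructs the six equations only if it is invisible in the cost of the dominating player, or if its adjoint mode is out of reach of that player's control. For generic coefficients neither happens, so the six equations are well posed on \emph{every} horizon. In dimension one, it suffices that the two levels influence each other at all. Some hypothesis is unavoidable: we give a uniquely solvable game whose six equations have no solution.

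\smallskip
Several of the tools are known. Treating the unknowns of a backward equation as controls goes back to Ma and Yong \cite{MY} and is standard in contract theory \cite{S}. Gramians and multipliers for stochastic terminal constraints are used by Bi, Sun and Xiong \cite{BSX}. The pairing of surjectivity with coercivity on a kernel is Brezzi's \cite{Br}. The determinant test for linear forward-backward equations is Yong's \cite{Y1}. The contribution here is the exact criterion and its consequences.

\smallskip
Section \ref{gen} proves the criterion for time-dependent coefficients and convex costs of the dominating player. Section \ref{lq} treats the linear-quadratic model of \cite{BCY} with prescribed data. Section \ref{fix} turns to the Riccati equation, the critical horizon and genericity. The Appendix concerns finitely many agents.

\section{General Theory}\label{gen}
Fix $T>0$. Let $W_0,W_1$ be Brownian motions in $\R^{d_0},\R^{d_1}$, with $d_0\ge1$, and let $\xi_0\in\R^{n_0}$, $\xi_1\in\R^{n_1}$ be square integrable. These four objects are independent. Let $\cF^0$ be the completed filtration generated by $(\xi_0,W_0)$, and $\mathcal G$ the one generated by all four. All processes, including martingale integrands, are progressively measurable and square integrable. We write $\|\cdot\|$ for the $L^2$ norm of a process or random variable, $^*$ for the transpose or adjoint, and $|x|_Q^2=x^*Qx$.

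The states of the dominating player and of the representative agent satisfy
\begin{equation}\label{sde}
\begin{aligned}
dx_0&=(A_0x_0+B_0z+C_0u_0)\,dt+\big(\sigma_0+\rho_xx_0+\rho_zz+\rho_uu_0\big)\,dW_0,&x_0(0)&=\xi_0,\\
dx_1&=(A_1x_1+B_1z+C_1u_1+Dx_0)\,dt+\sigma_1\,dW_1,&x_1(0)&=\xi_1.
\end{aligned}
\end{equation}
The control $u_0\in\R^{m_0}$ and the mean field term $z$ are $\cF^0$-adapted, and $u_1\in\R^{m_1}$ is $\mathcal G$-adapted. The maps $\rho=(\rho_x,\rho_z,\rho_u)$ are linear with values in $\R^{n_0\times d_0}$. The costs are
\begin{align*}
J_0&=\E\Big[\int_0^Tf_0(t,H_0x_0+H_1z,u_0)\,dt+h_0\big(\bar H_0x_0(T)+\bar H_1z(T)\big)\Big],\\
J_1&=\tfrac12\E\Big[\int_0^T\big(|x_1-E_1z-Fx_0-\zeta_1|_{Q_1}^2+|u_1|_{R_1}^2\big)dt
+|x_1(T)-\bar E_1z(T)-\bar Fx_0(T)-\bar\zeta_1|^2_{\bar Q_1}\Big].
\end{align*}

\noindent\emph{(A.1) Coefficients.} All coefficients are deterministic, bounded and measurable in time. The weights are symmetric, with $Q_1,\bar Q_1\ge0$ and $R_1\ge cI$ for some $c>0$.

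\smallskip
\noindent\emph{(A.2) Convexity.} The functions $f_0(t,\cdot,\cdot)$ and $h_0$ are strongly convex with Lipschitz gradients, uniformly in $t$. Moreover, $f_0$ is measurable, and $f_0$ and its gradient are bounded at the origin.

\smallskip
The matrices $H_i,\bar H_i$ are arbitrary, so $J_0$ need not be strictly convex in the state. We denote the two partial gradients of $f_0$ by $\partial_1f_0,\partial_2f_0$, and put $S_1=C_1R_1^{-1}C_1^*$.

\begin{pblm}[Control of the representative agent]\label{P1}
Given $(x_0,z)$, minimize $J_1$ over $u_1$. Denote the optimal state by $\hat x_1$.
\end{pblm}
\begin{pblm}[Equilibrium condition]\label{P2}
Given $u_0$, find $(x_0,z)$ satisfying the first line of \eqref{sde} and $z(t)=\E[\hat x_1(t)\mid\cF^0_t]$. The triple $(u_0,x_0,z)$ is then called admissible.
\end{pblm}
\begin{pblm}[Control of the dominating player]\label{P3}
Minimize $J_0$ over admissible triples.
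\end{pblm}

If every $u_0$ has exactly one equilibrium, these are the problems of \cite{BCY}. Otherwise we follow the usual convention \cite{Dj}: the dominating player chooses a control together with one of its equilibria.

\begin{lem}[Problems \ref{P1} and \ref{P2}]\label{eq}
The triple $(u_0,x_0,z)$ is admissible if and only if, for some $\cF^0$-adapted $(m,Z)$, the first line of \eqref{sde} holds together with
\begin{equation}\label{zm}
\begin{aligned}
dz&=\big((A_1+B_1)z-S_1m+Dx_0\big)dt,\qquad z(0)=\E\xi_1,\\
-dm&=\big(A_1^*m+Q_1((I-E_1)z-Fx_0-\zeta_1)\big)dt-Z\,dW_0,\\
m(T)&=\bar Q_1\big((I-\bar E_1)z(T)-\bar Fx_0(T)-\bar\zeta_1\big).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Problem \ref{P1} is strongly convex. Its optimal control is $-R_1^{-1}C_1^*n$, where $(\hat x_1,n)$ is the unique solution of its linear Hamiltonian system \cite[Lemma 3.4]{BCY}. The conditional expectations $(\bar x,\bar n)$ given $\cF^0_t$ solve the same system with $\xi_1$ replaced by $\E\xi_1$ and $\sigma_1$ by $0$. This second system also comes from a strongly convex problem, so it has only one solution. Equations \eqref{zm} say exactly that $(z,m)$ solves it. They therefore hold for some $(m,Z)$ if and only if $\bar x=z$.
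\end{proof}

The \emph{six equations} consist of the equations for $(x_0,z,m)$ and the adjoint equations
\begin{equation}\label{adj}
\begin{aligned}
-dp&=\big(A_0^*p+D^*q-F^*Q_1r+H_0^*\partial_1f_0+\rho_x^*Z_p\big)dt-Z_p\,dW_0,\\
-dq&=\big(B_0^*p+(A_1+B_1)^*q+(I-E_1)^*Q_1r+H_1^*\partial_1f_0+\rho_z^*Z_p\big)dt-Z_q\,dW_0,\\
dr&=(A_1r-S_1q)\,dt,\qquad r(0)=0,\\
p(T)&=\bar H_0^*\nabla h_0-\bar F^*\bar Q_1r(T),\qquad
q(T)=\bar H_1^*\nabla h_0+(I-\bar E_1)^*\bar Q_1r(T),
\end{aligned}
\end{equation}
with $u_0$ determined by $\partial_2f_0+C_0^*p+\rho_u^*Z_p=0$. The system \emph{shifted by} $\eta=(\eta_p,\eta_q,\eta_m)\in L^2(\cF^0_T)$ is obtained by adding $\eta$ to the terminal values of $(p,q,m)$. We call the six equations \emph{well posed} if every shifted system has exactly one solution.

We now read the equation for $m$ forward in time. Put $y=(x_0,z,m)$ and
\[
\bA=\begin{pmatrix}A_0&B_0&0\\D&A_1+B_1&-S_1\\Q_1F&-Q_1(I-E_1)&-A_1^*\end{pmatrix},\qquad
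\bB=\begin{pmatrix}C_0\\0\\0\end{pmatrix},\qquad
\iota=\begin{pmatrix}0\\0\\I\end{pmatrix},
\]
\[
L=\big(\bar Q_1\bar F,\,-\bar Q_1(I-\bar E_1),\,I\big),\qquad H=(H_0,H_1,0),\qquad \bar H=(\bar H_0,\bar H_1,0).
\]
Define the block columns $b=(0,0,Q_1\zeta_1)$, $\Sigma=(\sigma_0,0,0)$, $\xi=(\xi_0,\E\xi_1,0)$ and $\varrho(y,u_0)=(\rho_xx_0+\rho_zz+\rho_uu_0,0,0)$, and let $\ell=-\bar Q_1\bar\zeta_1$. The state equations become
\begin{gather}
dy=(\bA y+\bB u_0+b)\,dt+\big(\Sigma+\varrho(y,u_0)+\iota Z\big)dW_0,\qquad y(0)=\xi+\iota v,\label{y}\\
Ly(T)=\ell.\label{con}
\end{gather}
Here $w=(u_0,v,Z)$ ranges over a Hilbert space $\mathbb U$, with $v=m(0)\in L^2(\cF^0_0)$. Since $(x_0,z)$ determines $(m,Z)$ in \eqref{zm}, admissible triples correspond bijectively to those $w$ that satisfy \eqref{con}. Let $y^w$ solve \eqref{y} with $b,\Sigma,\xi$ set to zero, and define the bounded linear operators
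\[
\cT w=Ly^w(T),\qquad \cO w=\big(u_0,\,Hy^w,\,\bar Hy^w(T)\big).
\]

Let $\Phi(s,t)$ be the fundamental matrix of $\bA$. Put $\Psi(t)=L\Phi(T,t)$ and $\Delta(t)=\Psi(t)\iota$, so that $\Delta(T)=I$. A resonance at time $t$ is a nonzero vector in $\ker\Delta(t)$. The two Gramians are the continuous $n_1\times n_1$ matrix functions
\begin{align*}
G_c(t)&=\Delta(t)\Delta(t)^*+\int_t^T\Psi\bB\bB^*\Psi^*\,ds,\\
G_o(t)&=\Delta(t)^*\Delta(t)+\iota^*\Big(\Phi(T,t)^*\bar H^*\bar H\Phi(T,t)+\int_t^T\Phi(s,t)^*H^*H\Phi(s,t)\,ds\Big)\iota.
\end{align*}
They are computed from the coefficients by linear differential equations. Our condition is
\begin{equation}\label{G}
G_c(t)>0\quad\text{and}\quad G_o(t)>0\qquad\text{for every }t\in[0,T].\tag{G}
\end{equation}

\begin{lem}[Controllability and observability]\label{gram}\
\begin{enumerate}
\item[(a)] If $G_c>0$ on $[0,T]$, then $\cT$ has a bounded linear right inverse on $L^2(\cF^0_T;\R^{n_1})$. Conversely, if $\rho=0$ and $\cT$ is onto, then $G_c>0$ on $[0,T]$.
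\item[(b)] If $G_o>0$ on $[0,T]$, then
\begin{equation}\label{obs}
\|w\|\le C\big(\|\cO w\|+\|\cT w\|\big)\qquad\text{for all }w\in\mathbb U.
\end{equation}
The converse holds if $\rho=0$.
\end{enumerate}
When $\rho=0$, the bounds do not depend on $d_0$ or on $\cF_0^0$.
\end{lem}
\begin{proof}
(a) Variation of constants gives
\begin{equation}\label{voc}
\cT w=\Delta(0)v+\int_0^T\Psi\bB u_0\,dt+\int_0^T\big(\Delta Z+\Psi\varrho(y^w,u_0)\big)dW_0.
\end{equation}
Let $\mu$ be a martingale with $d\mu=M\,dW_0$, and take $w=(\bB^*\Psi^*\mu,\ \Delta(0)^*\mu(0),\ \Delta^*M)$. Integration by parts in \eqref{voc} yields
\begin{equation}\label{TT}
\cT w=G_c(0)\mu(0)+\int_0^T\big(G_cM+\Psi\varrho(y^w,u_0)\big)dW_0.
\end{equation}
To reach $\lambda=\lambda_0+\int_0^T\Lambda\,dW_0$, choose
\[
\mu(0)=G_c(0)^{-1}\lambda_0,\qquad M=G_c^{-1}\big(\Lambda-\Psi\varrho(y^w,u_0)\big).
\]
This closes a linear forward equation for $(y^w,\mu)$ with bounded coefficients. Its solution defines the right inverse.

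If $\rho=0$, then \eqref{voc} shows that the $w$ above equals $\cT^*\mu(T)$. By \eqref{TT},
\[
\|\cT^*\mu(T)\|^2=\E|\mu(0)|^2_{G_c(0)}+\E\int_0^T\operatorname{tr}(M^*G_cM)\,dt.
\]
If $\cT$ is onto, this is at least $c(\|\mu(0)\|^2+\|M\|^2)$ for some $c>0$. Since $M$ is arbitrary and $G_c$ is continuous, $G_c\ge cI$ on $[0,T]$.

(b) If $\rho=0$ and $w=(0,v,Z)$, It\^o's isometry gives
\begin{equation}\label{OO}
\|\cO w\|^2+\|\cT w\|^2=\E|v|^2_{G_o(0)}+\E\int_0^T\operatorname{tr}(Z^*G_oZ)\,dt.
\end{equation}
The converse statement follows as in (a). Now let $G_o>0$, let $\rho$ and $w$ be arbitrary, and put $a=\|\cO w\|^2+\|\cT w\|^2\ge\|u_0\|^2$. For $\tau\in[0,T]$,
\begin{align*}
\E[y^w(s)\mid\cF^0_\tau]={}&\Phi(s,0)\iota v+\int_0^{s\wedge\tau}\Phi(s,t)\iota Z\,dW_0\\
&+\int_0^s\Phi(s,t)\bB\,\E[u_0(t)\mid\cF^0_\tau]\,dt+\int_0^{s\wedge\tau}\Phi(s,t)\varrho(y^w,u_0)\,dW_0.
\end{align*}
The first line is the trajectory of $(0,v,Z1_{[0,\tau]})$ for $\rho=0$, so \eqref{OO} applies to it. Conditioning does not increase the norms of $Hy^w$, $\bar Hy^w(T)$ and $Ly^w(T)$. Hence
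\[
\E|v|^2+\E\int_0^\tau|Z|^2dt\le C\Big(a+\E\int_0^\tau|y^w|^2dt\Big).
\]
The standard estimate for \eqref{y} then bounds $\E|y^w(\tau)|^2$ by an expression of the same form. Gronwall's inequality gives $\sup_\tau\E|y^w(\tau)|^2\le Ca$, and \eqref{obs} follows on taking $\tau=T$.
\end{proof}

For a shift $\eta$, set
\[
\cJ_\eta(w)=J_0+\E[\eta_p\cdot x_0(T)+\eta_q\cdot z(T)],\qquad
\mathbb K_\eta=\{w\in\mathbb U: Ly(T)=\ell+\eta_m\}.
\]

\begin{lem}[Adjoint equations]\label{mult}
Solutions of the system shifted by $\eta$ correspond bijectively to pairs $(w,\lambda)\in\mathbb K_\eta\times L^2(\cF^0_T;\R^{n_1})$ with $\nabla\cJ_\eta(w)+\cT^*\lambda=0$.
\end{lem}
\begin{proof}
Given $(w,\lambda)$, let $(\pi,K)$ solve the linear backward equation
\[
-d\pi=(\bA^*\pi+\varrho_y^*K+H^*\partial_1f_0)\,dt-K\,dW_0,\qquad
\pi(T)=\bar H^*\nabla h_0+(\eta_p,\eta_q,0)+L^*\lambda.
\]
For $\tilde w=(\tilde u,\tilde v,\tilde Z)$, It\^o's formula applied to $\pi\cdot y^{\tilde w}$ gives
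\[
\langle\nabla\cJ_\eta(w)+\cT^*\lambda,\tilde w\rangle
=\E[\iota^*\pi(0)\cdot\tilde v]+\E\int_0^T\big((\partial_2f_0+\bB^*\pi+\varrho_u^*K)\cdot\tilde u+\iota^*K\cdot\tilde Z\big)dt.
\]
Write $\pi=(p,q,-r)$, so that $\lambda=-r(T)$. The expression vanishes for all $\tilde w$ exactly when $r(0)=0$, $r$ has no martingale part, and $u_0$ satisfies its first order condition. The equation for $\pi$ is then the shifted form of \eqref{adj}.
\end{proof}

We can now state the main result of the article.

\begin{thm}\label{main}
Assume (A.1) and (A.2), and let $T$ be arbitrary.
\begin{enumerate}
\item[(i)] If \eqref{G} holds, the six equations are well posed. Problem \ref{P3} has exactly one solution, and it is given by the unshifted system.
\item[(ii)] If $\rho=0$ and every shifted system has at least one solution, then \eqref{G} holds.
\end{enumerate}
In particular, for additive noise, the six equations are well posed if and only if \eqref{G} holds.
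\end{thm}
\begin{proof}
By (A.2), $J_0$ is a strongly convex $C^1$ function of $\cO w$.

(i) By Lemma \ref{gram}(a), $\mathbb K_\eta$ is a nonempty closed affine space parallel to $\ker\cT$. By \eqref{obs}, $\cJ_\eta$ is strongly convex on it. So there is exactly one minimizer $w$, and it is characterized by $\nabla\cJ_\eta(w)\in(\ker\cT)^\perp$. Since $\cT$ is onto, $\cT^*$ is injective with range $(\ker\cT)^\perp$. Thus there is exactly one pair $(w,\lambda)$ as in Lemma \ref{mult}. For $\eta=0$, the minimization is Problem \ref{P3}.

(ii) Since $\eta_m$ is arbitrary, $\cT$ is onto, and so $G_c>0$. Next take $\eta=(\eta_p,\eta_q,0)$, and let $w_\eta$ come from a solution of the shifted system. For $w\in\ker\cT$, Lemma \ref{mult} gives
\[
\big|\E[(\eta_p,\eta_q,0)\cdot y^w(T)]\big|=|\langle\nabla J_0(w_\eta),w\rangle|\le C_\eta\|\cO w\|.
\]
By the uniform boundedness principle, the first two components of $y^w(T)$ have norm at most $C\|\cO w\|$ on $\ker\cT$. The same is true of the third, because $Ly^w(T)=0$.

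The matrices $\Phi(T,t)\iota$ are uniformly injective, so It\^o's isometry gives $\|w\|\le C(\|y^w(T)\|+\|u_0\|)$. Hence $\|w\|\le C\|\cO w\|$ on $\ker\cT$. For general $w$, the open mapping theorem provides $w'$ with $\cT w'=\cT w$ and $\|w'\|\le C\|\cT w\|$. Applying the last bound to $w-w'$ proves \eqref{obs}, and so $G_o>0$.
\end{proof}

\begin{rk}
Let $\rho=0$. Lemma \ref{gram}(a) with $\bB=0$ shows that the agents' equations are solvable for every $u_0$ and every shift $\eta_m$ exactly when $\det\Delta\neq0$ on $[0,T]$. This is the test of \cite{Y1}, and it clearly implies \eqref{G}. So any hypothesis that makes the agents' game well posed is already sufficient for the six equations. Section \ref{fix} shows that \eqref{G} is much weaker.
\end{rk}

\begin{rk}
Convexity cannot be dropped, even in the absence of resonances. In dimension one, take $T=2$ and $C_0=C_1=R_1=Q_1=\bar Q_1=E_1=\bar E_1=\bar F=1$, with the other data in \eqref{sde} and $J_1$ equal to zero. Then $\dot x_0=u_0$ and $\dot z(t)=\E[x_0(2)\mid\cF^0_t]$. With $a(t)=(t-1)^+$, let
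\[
J_0=\E\int_0^2\Big((u_0-2z)^2+\frac{(z^2-a^2)^2}{1+z^2}\Big)dt.
\]
The control $u_0=2a\,1_{\{t>1+\delta\}}\operatorname{sgn}(W_0(1+\delta)-W_0(1))$ has cost $O(\delta^2)$. Zero cost would require $|z|=a$, which is impossible because $\dot z$ is a continuous martingale. So no optimal control exists.
\end{rk}

\section{Linear Quadratic Case}\label{lq}
From now on the coefficients are constant, $\rho=0$, and
\[
J_0=\tfrac12\E\Big[\int_0^T\big(|x_0-E_0z-\zeta_0|^2_{Q_0}+|u_0|^2_{R_0}\big)dt+|x_0(T)-\bar E_0z(T)-\bar\zeta_0|^2_{\bar Q_0}\Big],
\]
with $Q_0,\bar Q_0\ge0$ and $R_0>0$. This is the model of \cite[Section 3]{BCY}. It satisfies (A.2) with $H=Q_0^{1/2}(I,-E_0,0)$ and $\bar H=\bar Q_0^{1/2}(I,-\bar E_0,0)$.

Theorem \ref{main} concerns all shifts at once. Here we settle unique solvability for one prescribed set of data, whether or not \eqref{G} holds.

With $\bx=(x_0,r,z)$, $\bp=(p,q,m)$ and $u_0=-R_0^{-1}C_0^*p$, the six equations take the form
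\begin{equation}\label{six}
d\begin{pmatrix}\bx\\\bp\end{pmatrix}=\Big(\cM\begin{pmatrix}\bx\\\bp\end{pmatrix}+k\Big)dt+\begin{pmatrix}\sigma\\\mathbf Z\end{pmatrix}dW_0,\qquad
\bx(0)=(\xi_0,0,\E\xi_1),\quad \bp(T)=\bar\cM\bx(T)+\bar k.
\end{equation}
Here $\sigma=(\sigma_0,0,0)$, and the constants $\cM=(\cM_{ij})_{i,j=1}^2$, $\bar\cM$, $k$, $\bar k$ are read off from \eqref{sde}--\eqref{adj}. By the \emph{two-point problem} on $[t,T]$ we mean the ordinary differential equation with matrix $\cM$, with $\bx(t)$ prescribed and $\bp(T)=\bar\cM\bx(T)$. Define
\[
\big(\Theta_1(t),\Theta_2(t)\big)=(-\bar\cM,\,I)\,e^{(T-t)\cM},\qquad\Gamma=-\Theta_2^{-1}\Theta_1.
\]
The terminal condition of the two-point problem is equivalent to $\Theta_1(t)\bx(t)+\Theta_2(t)\bp(t)=0$. Since $\Theta_2$ is analytic and $\Theta_2(T)=I$, the function $\Gamma$ is meromorphic, and the set $\cZ=\{t\in[0,T]:\det\Theta_2(t)=0\}$ is finite. We write $\Gamma_p,\Gamma_q,\Gamma_m$ for the block rows of $\Gamma$.

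\begin{lem}[Splitting of the kernel]\label{ker}
For every $t\in[0,T]$, we have $\ker\Theta_2(t)\cong\ker G_o(t)\times\ker G_c(t)$.
\end{lem}
\begin{proof}
The kernel parametrizes the solutions of the two-point problem with $\bx(t)=0$. In the variables $y$ and $\pi=(p,q,-r)$, that problem is
\begin{gather*}
\dot y=\bA y-\bB R_0^{-1}\bB^*\pi,\qquad-\dot\pi=\bA^*\pi+H^*Hy,\\
y(t)=\iota v,\quad\iota^*\pi(t)=0,\quad Ly(T)=0,\quad\pi(T)=\bar H^*\bar Hy(T)+L^*\lambda,
\end{gather*}
for some vectors $v,\lambda$. Integrating the derivative of $\pi\cdot y$ gives
\[
|\bar Hy(T)|^2+\int_t^T\big(|Hy|^2+|\bB^*\pi|^2_{R_0^{-1}}\big)ds=0.
\]
The equations therefore decouple, and $y=\Phi(\cdot,t)\iota v$, $\pi=\Psi^*\lambda$. The boundary conditions and the vanishing of the three terms say that $v\in\ker G_o(t)$ and $\lambda\in\ker G_c(t)$. Conversely, each such pair $(v,\lambda)$ gives a solution.
\end{proof}

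\begin{thm}\label{data}\
\begin{enumerate}
\item[(i)] System \eqref{six} has exactly one solution if and only if $G_o(0)>0$, $G_c(0)>0$, and $\Gamma\sigma$ has no pole in $[0,T]$.
\item[(ii)] Problem \ref{P3} has exactly one solution if and only if $G_o(0)>0$, the function $\Gamma_m\sigma$ has no pole in $[0,T]$, and
\begin{equation}\label{comp}
\ell-\Psi(0)\xi-\int_0^T\Psi b\,dt\in\operatorname{Range}G_c(0)\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(i) As in \cite{Y1}, solve \eqref{six} forward with $(\bp(0),\mathbf Z)$ free. For a deterministic vector $c$,
\[
\bp(T)-\bar\cM\bx(T)-\bar k=\Theta_1(0)\bx(0)+\Theta_2(0)\bp(0)+c+\int_0^T(\Theta_1\sigma+\Theta_2\mathbf Z)\,dW_0.
\]
This vanishes if and only if its $\cF^0_0$-measurable part and its integrand both vanish. The first condition has exactly one solution $\bp(0)$ if and only if $\Theta_2(0)$ is invertible. The second forces $\mathbf Z=\Gamma\sigma$ a.e., and this function is square integrable if and only if it has no pole in $[0,T]$. Lemma \ref{ker} completes the proof.

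(ii) We split the problem into deterministic ones. By martingale representation,
\[
u_0(s)=u^\circ(s)+\int_0^su^t(s)\,dW_0(t),
\]
where $u^\circ$ is $\cF^0_0$-measurable, and $u^t$ is an $\cF^0_t$-measurable function on $[t,T]$. This representation is an isometry onto the space of all square integrable families of this kind. By the stochastic Fubini theorem, $y$ has the same form, with
\[
\dot y^\circ=\bA y^\circ+\bB u^\circ+b,\quad y^\circ(0)=\xi+\iota v;\qquad
\dot y^t=\bA y^t+\bB u^t,\quad y^t(t)=\Sigma+\iota Z(t).
\]
Constraint \eqref{con} splits into $Ly^\circ(T)=\ell$ and $Ly^t(T)=0$ for a.e.\ $t$. The cost splits as
\[
J_0=J_0(u^\circ,y^\circ)+\E\int_0^Tj_t\,dt,\qquad
j_t=\tfrac12\int_t^T\big(|Hy^t|^2+|u^t|^2_{R_0}\big)ds+\tfrac12|\bar Hy^t(T)|^2,
\]
with Frobenius norms for matrices. The two terms can be minimized separately.

Consider the first term. For deterministic $(u^\circ,v)$, the range of the map $(u^\circ,v)\mapsto\Delta(0)v+\int_0^T\Psi\bB u^\circ dt$ is that of $G_c(0)$. So the constraint is feasible exactly under \eqref{comp}. If $G_o(0)>0$, the cost is strongly convex on the feasible set. The minimizer is then unique and affine in $\xi$, hence square integrable. If $G_o(0)$ is singular, adding a vector of its kernel to $v$ changes neither the constraint nor the cost, so a minimizer is never unique.

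Consider the second term. For $t\notin\cZ$, the two-point problem with $\bx(t)=\sigma$ has a unique solution. It satisfies the Lagrange conditions for minimizing $j_t$ under $Ly^t(T)=0$. It therefore gives a minimizer $(\hat u^t,\hat Z(t))$, which is unique because $G_o(t)>0$ by Lemma \ref{ker}. This minimizer is continuous in $t\notin\cZ$, and $\hat Z=\Gamma_m\sigma$.

Suppose that the second term attains its minimum at some family $(u^t,Z(t))$. We may replace that family by $(\hat u^t,\hat Z(t))$ on any compact subset of $[0,T]\setminus\cZ$, and this cannot lower the cost. The two families therefore agree a.e. In particular, $\Gamma_m\sigma$ is square integrable and has no pole.

Conversely, suppose that $\Gamma_m\sigma$ has no pole. It remains to bound $\|\hat u^t\|$. Choose $\delta>0$ with $\cZ\subset[0,T-\delta)$. On $[T-\delta,T]$, the bound follows from continuity. For $t\le T-\delta$ outside $\cZ$, put
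\[
a(t)=\Psi(t)\big(\Sigma+\iota\hat Z(t)\big),\qquad P(t)=\int_t^T\Psi\bB\bB^*\Psi^*ds.
\]
Then $a$ is bounded, and $a(t)\in\operatorname{Range}P(t)$ because the constraint holds. By analyticity this range is independent of $t<T$. Since $P(t)\ge P(T-\delta)$, the pseudo-inverse $P(t)^+$ is bounded. The control $-\bB^*\Psi(\cdot)^*P(t)^+a(t)$, used with the same $\hat Z(t)$, satisfies the constraint at a uniformly bounded cost. By minimality, $\|\hat u^t\|$ is bounded. Thus $(\hat u^t,\hat Z(t))$ is square integrable, and it is the unique minimizer of the second term.
\end{proof}

\begin{rk}
For all horizons outside a discrete set, $\det\Delta(0)\ne0$. In that case \eqref{voc} shows that each $u_0$ has at most one equilibrium, so Problem \ref{P3} involves no selection. If that problem has a solution, the controls that admit an equilibrium are also dense in $L^2$. Indeed, given $u_0$, replace $u^t$ by $\hat u^t$ for $t$ near the zeros of $\det\Delta$, and solve the constraints for $v$ and $Z(t)$ elsewhere.
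\end{rk}

\begin{ex}\label{ex}
In dimension one, take $A_0=B_0=A_1=B_1=D=\bar F=\bar E_0=0$ and $E_1=2$. Let all the $\zeta$'s vanish, and set all other coefficients except $F$ equal to $1$. Then
\[
dz=-m\,dt,\qquad dm=(z+Fx_0)\,dt+Z\,dW_0,\qquad m(T)=0,\qquad\Delta(t)=\cos(T-t).
\]
Let $F=0$ and $T=\pi$. Every $u_0$ has exactly one equilibrium, with the same deterministic $z$. Problem \ref{P3} is then a standard tracking problem, and it has a unique solution.

In the two-point problem with $\bx(t)=\sigma$ and $t\notin\cZ$, we have $z=m=0$ and $x_0(s)=p(s)=e^{t-s}$. Moreover, $\dot r=-q$, $\dot q=r+x_0$ and $r(t)=q(T)=0$. Differentiating $q(s)\cos(T-s)+r(s)\sin(T-s)$ gives
\[
\Gamma_q(t)\sigma=q(t)=-\frac1{\cos(T-t)}\int_t^Te^{t-s}\cos(T-s)\,ds.
\]
This has a pole at $t=\pi/2$, so the six equations have no square integrable solution. The necessity asserted in \cite[Theorem 3.6]{BCY} therefore requires a hypothesis such as \eqref{G}.
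\end{ex}

\section{Fixed Point Problem}\label{fix}
In \cite{BCY}, system \eqref{six} is decoupled by the non-symmetric Riccati equation
\begin{equation}\label{ric}
\dot\Gamma+\Gamma\cM_{11}-\cM_{22}\Gamma+\Gamma\cM_{12}\Gamma-\cM_{21}=0,\qquad\Gamma(T)=\bar\cM.
\end{equation}
We determine exactly when its solution exists.

\begin{prop}\label{radon}
Equation \eqref{ric} has a solution on $[0,T]$ if and only if \eqref{G} holds.
\end{prop}
\begin{proof}
By Lemma \ref{ker}, \eqref{G} means that $\cZ$ is empty. The rest is Radon's classical argument. If $\cZ$ is empty, differentiation shows that $-\Theta_2^{-1}\Theta_1$ solves \eqref{ric}. Conversely, let $\Gamma$ solve \eqref{ric}, and let $(\bx,\bp)$ solve the two-point problem on $[t,T]$. Then $\bp-\Gamma\bx$ solves the linear equation with matrix $\cM_{22}-\Gamma\cM_{12}$ and vanishes at $T$. So $\bx(t)=0$ forces $\bp(t)=0$, and $t\notin\cZ$.
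\end{proof}

Let $\Delta_s=Le^{s\bA}\iota$ and $\nu=n_0+2n_1$. Define the following subspaces of $\R^{n_1}$:
\[
U_c=\bigcap_{j=0}^{\nu-1}\ker(L\bA^j\bB)^*,\qquad U_o=\bigcap_{j=0}^{\nu-1}\ker(H\bA^j\iota).
\]
Let $T^*\in(0,\infty]$ be the infimum of those $s>0$ for which at least one of the spaces
\begin{equation}\label{spaces}
U_c\cap\ker\Delta_s^*,\qquad U_o\cap\ker\Delta_s\cap\ker(\bar He^{s\bA}\iota)
\end{equation}
is nonzero.

\begin{thm}\label{hor}\
\begin{enumerate}
\item[(i)] The six equations are well posed if and only if $T<T^*$. The Riccati equation \eqref{ric} is solvable on $[0,T]$ if and only if $T<T^*$.
\item[(ii)] If the Kalman rank conditions $U_c=U_o=\{0\}$ hold, then $T^*=\infty$.
\item[(iii)] Fix dimensions $n_0,n_1,m_0,m_1\ge1$ and weights $Q_0,Q_1,R_0,R_1>0$ and $\bar Q_0,\bar Q_1\ge0$. The rank conditions hold for all values of the remaining matrices outside a proper algebraic set. For all such values, the six equations and Problem \ref{P3} have exactly one solution on every horizon.
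\end{enumerate}
\end{thm}
\begin{proof}
Let $s=T-t>0$. By analyticity and the Cayley--Hamilton theorem, the spaces \eqref{spaces} are $\ker G_c(t)$ and $\ker G_o(t)$. The Gramians depend continuously on $s$ alone and equal $I$ at $s=0$. So $T^*>0$, the infimum is attained if it is finite, and \eqref{G} is equivalent to $T<T^*$. Theorem \ref{main} and Proposition \ref{radon} now give (i), and (ii) is immediate.

The rank conditions fail exactly when certain polynomial matrices have deficient rank. For (iii), it therefore suffices to find one choice of coefficients that satisfies them. Let $e_1$ denote the first basis vector in each space, and let $\mathbf 1=(1,\dots,1)^*\in\R^{n_1}$. Take
\begin{gather*}
A_0=0,\quad B_0=0,\quad D=\bar F=0,\quad E_1=\bar E_1=I,\quad A_1=-B_1=\operatorname{diag}(1,\dots,n_1),\\
C_0=e_1e_1^*,\quad E_0=e_1e_1^*,\quad Q_1F=\mathbf 1e_1^*,\quad C_1=\mathbf 1e_1^*.
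\end{gather*}
Then $L=\iota^*$ and $S_1=c\,\mathbf 1\mathbf 1^*$ with $c>0$. For $j\ge1$,
\[
L\bA^j\bB=(-A_1)^{j-1}\mathbf 1e_1^*,\qquad H\bA^j\iota=c\,Q_0^{1/2}e_1\mathbf 1^*(-A_1)^{j-1}.
\]
The vectors $(-A_1)^{j-1}\mathbf 1$, $1\le j\le n_1$, form an invertible Vandermonde matrix. Hence $U_c=U_o=\{0\}$.
\end{proof}

By Theorem \ref{main}(i), the same rank conditions give well-posedness on every horizon for non-quadratic costs satisfying (A.2), and for any $\rho$. The terms $j=0$ in $U_c$ and $j=1$ in $U_o$ give a quick test: it is enough that $\bar Q_1\bar FC_0$ and $Q_0E_0S_1$ have rank $n_1$. In dimension one, the exceptional cases can be listed.

\begin{cor}\label{scalar}
Let $n_0=n_1=1$, $C_0\ne0$, $C_1\neq0$ and $Q_0,Q_1>0$. If
\[
(D,\,F,\,\bar Q_1\bar F)\ne0\qquad\text{and}\qquad(B_0,\,E_0,\,\bar Q_0\bar E_0)\ne0,
\]
then $T^*=\infty$. Otherwise $T^*=\inf\{s>0:\Delta_s=0\}$.
\end{cor}
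\begin{proof}
Both spaces \eqref{spaces} vanish unless $\Delta_s=0$, so fix such an $s$.

We have $U_c\neq\{0\}$ exactly when $L\bA^je_1=0$ for all $j$. This holds if $D=F=\bar Q_1\bar F=0$. Conversely, suppose that it holds. Then $\bar Q_1\bar F=Le_1=0$. If $(D,F)\ne0$, the vectors $e_1$ and $\bA e_1=(A_0,D,Q_1F)$ span $\ker L$, and $L\bA$ annihilates both. Thus $L\bA=cL$ for some $c$, and $\Delta_s=e^{cs}\neq0$, a contradiction. So the first space is nonzero if and only if $D=F=\bar Q_1\bar F=0$.

Next, $H\bA\iota=Q_0^{1/2}E_0S_1$, and if $E_0=0$ then $H\bA^2\iota=-Q_0^{1/2}B_0S_1$. Hence $U_o\ne\{0\}$ forces $E_0=B_0=0$. Conversely, in that case the first component of $e^{t\bA}\iota$ vanishes for all $t$, so $U_o=\R$. The second component of $e^{s\bA}\iota$ is then nonzero, for otherwise $\Delta_s=0$ would give $e^{s\bA}\iota=0$. So the second space is nonzero if and only if $E_0=B_0=\bar Q_0\bar E_0=0$.
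\end{proof}

\begin{rk}
In the notation of \cite[Theorem 4.2]{BCY}, the condition given there is
\[
\big(1+\sqrt T\,\|\phi\|_T\,\|\mathcal B\mathcal Q^{-1/2}\|\big)\big(1+N(S)\big)<2.
\]
It forces $N(S)<1$, and hence the symmetric part of $Q_1(I-E_1)$ must be positive definite. For a given choice of $\mathcal Q$ and $\bar{\mathcal Q}$, it also bounds $T$ unless $B_0$, $B_1$ and $D$ vanish.

In Example \ref{ex} with $F=1$, that condition fails for every $T$. For $T\ge\pi/2$ the agents' game is itself ill posed. The control $u_0=0$ has no equilibrium, since one would need $Z(t)=-\tan(T-t)$. Nevertheless $T^*=\infty$ by Corollary \ref{scalar}, and the dominating player has a unique optimal policy on every horizon.
\end{rk}

\section{Conclusion}
For linear-quadratic agents and additive noise, condition \eqref{G} is exactly what makes the six equations well posed. With constant coefficients, it holds generically on every horizon, and Theorem \ref{data} settles the remaining cases for prescribed data. Two questions are not answered here. When the volatility depends on the state or control, we prove only that \eqref{G} is sufficient. For nonlinear agents, the set of admissible triples is no longer convex, and our argument does not apply.

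\appendix
\section{Appendix}
\subsection{$\epsilon$-Nash Equilibrium}
We show that the solution found above governs the finite game, with or without resonances. Work in the setting of Section \ref{lq}, and assume \eqref{G}. Let $V$ be the value of Problem \ref{P3}, and mark the solution of the six equations with a hat.

Consider $N$ agents driven by independent copies $(\xi_1^i,W_1^i)$ of $(\xi_1,W_1)$. The states $X_0,X_1,\dots,X_N$ and the costs $J_0^N,\dots,J_N^N$ are defined as before, with $z$ replaced by $\bar X=N^{-1}\sum_{i=1}^NX_i$. Bars on quantities indexed by the agents denote averages over $i$. All controls, including $u_0$, are open loop and adapted to the filtration generated by all the noises and initial states.

A profile $(u_0,u_1,\dots,u_N)$ is an \emph{$\epsilon$-Nash equilibrium} if no agent $i\ge1$ can gain more than $\epsilon$ by changing $u_i$. Let $V_N(\epsilon)$ be the infimum of $J_0^N$ over all such profiles.

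\begin{thm}\label{N}
There are constants $C,N_0$ such that, for $N\ge N_0$ and $0\le\epsilon\le1$,
\[
-C\big(\sqrt\epsilon+N^{-1}\big)\le V_N(\epsilon)-V\le CN^{-1}.
\]
In particular, exact equilibria exist and $|V_N(0)-V|\le C/N$. Moreover, every $\epsilon$-Nash equilibrium satisfies
\[
\tfrac14\|R_0^{1/2}(u_0-\hat u_0)\|^2\le J_0^N-V+C\big(\sqrt\epsilon+N^{-1}\big).
\]
\end{thm}
\begin{proof}
\emph{Step 1: averaging.} Let $e_i$ be the pair of running and terminal tracking errors of agent $i$, and let $\bQ=(Q_1,\bar Q_1)$. Adding $\tilde u$ to $u_i$ changes $e_i$ by $(\cP+N^{-1}\cP')\tilde u$. Here $\cP\tilde u=(\tilde x,\tilde x(T))$, where $\tilde x(0)=0$ and $\dot{\tilde x}=A_1\tilde x+C_1\tilde u$. The bounded operator $\cP'$ is also given by linear differential equations, whose coefficients do not depend on $i$ or $N$. The gradient of $J_i^N$ in $u_i$ is therefore
\[
g_i=R_1u_i+(\cP+N^{-1}\cP')^*\bQ e_i.
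\]
The Hessian lies between $R_1$ and $CI$. So an $\epsilon$-Nash equilibrium has $\|g_i\|\le C\sqrt\epsilon$, and the conditions $g_i=0$ characterize exact equilibria.

We have $\cP^*\bQ e_i=C_1^*n_i$, where $n_i$ is the usual adjoint process of agent $i$. Averaging gives
\begin{equation}\label{delta}
\bar u=-R_1^{-1}C_1^*\bar n+\delta,\qquad\delta=R_1^{-1}\big(\bar g-N^{-1}\cP'^*\bQ\bar e\big).
\end{equation}
Thus $Y=(X_0,\bar X,\bar n)$ satisfies \eqref{y}--\eqref{con} in the larger filtration, with three extra inputs in its second component. These are the drift $C_1\delta$, the noise $\sigma_1d\bar W_1$, and the initial error $\bar\xi_1-\E\xi_1$. The last two have size $O(N^{-1/2})$. Lemma \ref{gram} holds in this filtration with the same constants, and $\bar e$ is an affine function of $Y$. Put
\[
\kappa=\tfrac12\Big(\|R_0^{1/2}(u_0-\hat u_0)\|^2+\|H(Y-\hat y)\|^2+\|\bar H(Y-\hat y)(T)\|^2\Big).
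\]
Expand the quadratic cost, and apply It\^o's formula to $\hat\pi\cdot(Y-\hat y)$ as in Lemma \ref{mult}. The extra noise and the initial error are centred and independent of $\hat\pi$, so they drop out. We obtain
\begin{equation}\label{gap}
J_0^N-V=\kappa+\E\int_0^T\hat q\cdot C_1\delta\,dt.
\end{equation}

\emph{Step 2: lower bound.} Subtract from $Y-\hat y$ the forward response to the three extra inputs, and apply \eqref{obs}. This gives
\[
\sup_t\|Y(t)-\hat y(t)\|\le C\big(\sqrt\kappa+\|\delta\|+N^{-1/2}\big).
\]
For an $\epsilon$-Nash equilibrium, \eqref{delta} then yields
\[
\|\delta\|\le C\sqrt\epsilon+CN^{-1}\big(1+\sqrt\kappa+\|\delta\|\big).
\]
For large $N$, the term in $\|\delta\|$ on the right can be absorbed. By \eqref{gap},
\[
J_0^N-V\ge\tfrac12\kappa-C\big(\sqrt\epsilon+N^{-1}\big).
\]
This proves the lower bound and the last assertion.

\emph{Step 3: upper bound.} Given any process $\delta$, use the right inverse of $\cT$ to cancel the effect of the three extra inputs on the terminal constraint. This produces a solution $(u_0,Y)$ of the perturbed equations. It is affine in $\delta$, with a Lipschitz constant independent of $N$, and
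\[
\|u_0-\hat u_0\|+\sup_t\|Y(t)-\hat y(t)\|\le C\big(\|\delta\|+N^{-1/2}\big).
\]
For large $N$, the map $\delta\mapsto-N^{-1}R_1^{-1}\cP'^*\bQ\bar e$ is therefore a contraction, and its fixed point has norm $O(1/N)$. Define $\bar u$ by \eqref{delta} with this $\delta$. Then $\bar g=0$ and $\kappa=O(1/N)$.

It remains to choose individual controls $u_i=\bar u+u_i'$ with $\sum_iu_i'=0$. For such controls, $e_i=\bar e+\cP u_i'+\chi_i$. Here $\chi_i$ is the response, under the drift $A_1$, to $\xi_1^i-\bar\xi_1$ and $\sigma_1(W_1^i-\bar W_1)$; in particular $\sum_i\chi_i=0$. The condition $g_i=0$ becomes
\[
\big(R_1+\cP^*\bQ\cP+N^{-1}\cP'^*\bQ\cP\big)u_i'=-(\cP+N^{-1}\cP')^*\bQ\chi_i.
\]
The operator on the left is invertible for large $N$, and the solutions sum to zero by linearity. We obtain an exact equilibrium, and \eqref{gap} gives $J_0^N-V\le C/N$.
\end{proof}

\begin{rk}
The rate $1/N$ cannot be improved. In dimension one, let all drift coefficients vanish, and take $E_0=Q_0=\sigma_1=1$ and $\bar Q_0=0$. Then $\Delta=1$ and $V_N(0)-V=(2N)^{-1}\int_0^T(\operatorname{Var}\xi_1+t)\,dt$.

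For other models, Djete \cite{Dj} proved convergence of the leader's value by compactness. Bensoussan, Huang, Wang and Yam \cite{BHWY} gave rates for approximate equilibria constructed from the mean field solution, with order $N^{-1/2}$ for coefficients that are linear in the measure. Theorem \ref{N} instead bounds the optimal value over all exact equilibria.
\end{rk}

\end{document}
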